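\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\GL}{GL}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\zz}{\mathsf{z}}
\newcommand{\eps}{\epsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
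\newtheorem{example}[theorem]{Example}

\begin{document}
\parindent0pt
\parskip1ex
\title{\bf Grid algebras and graded nilpotent pairs\\ on a fixed vector space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decide for every bigraded vector space whether it carries only finitely many graded nilpotent pairs up to graded base change. For convex supports, the obstructions form an explicit list of five types. In general, positivity of the usual Tits form is not sufficient, and the criterion involves the Tits forms of a larger class of algebras, which we call grid algebras. We also prove a version of Bongartz's finiteness criterion for a single sincere dimension vector of a strongly simply connected algebra or an incidence algebra.
\end{abstract}

\section{Introduction}
A graded nilpotent pair on a bigraded vector space $V$ consists of two commuting operators of bidegrees $(-1,0)$ and $(0,-1)$. We say that $V$ is \emph{of finite type} if there are finitely many such pairs up to base change in the homogeneous components.

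Boos \cite[Theorem 6.1]{B1} found the Young diagrams $\lambda$ for which \emph{all} spaces of shape $\lambda$ are of finite type. The classification by shape was extended to tuples in \cite{B2} and to $\tau$-tilting finiteness in \cite{Wa}. For an individual space, \cite[Lemmas 6.2 and 6.3]{B1} give a criterion for the nine tame concealed shapes and a sufficient condition for infinite type. We settle the question for every $V$.

The answer is most explicit if the support of $V$ is convex for the product order, for instance if $V$ is non-zero at every box of its shape. A \emph{zigzag} is a lattice path whose steps go right or up. The \emph{patterns} are the following functions on $\Z^2$, up to translation, interchange of the coordinates and rotation by $180^\circ$:
\[
\begin{smallmatrix}&&&1&1\\1&\mathbf2&\cdots&\mathbf2&1\\1&1&&&\end{smallmatrix}\qquad
\begin{smallmatrix}&&2&\mathbf3&\mathbf2&\mathbf1\\\mathbf1&\mathbf2&\mathbf3&2&&\end{smallmatrix}\qquad
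\begin{smallmatrix}&3&\mathbf5&\mathbf4&\mathbf3&\mathbf2&\mathbf1\\\mathbf2&\mathbf4&3&&&&\end{smallmatrix}\qquad
\begin{smallmatrix}&1&2&\mathbf2&\mathbf1\\\mathbf1&\mathbf2&2&1&\end{smallmatrix}\qquad
\begin{smallmatrix}1&3&\mathbf4&\mathbf3&\mathbf2&\mathbf1\\2&3&2&&&\end{smallmatrix}
\]
The first pattern has one or more entries $2$. Each bold run may be bent into an arbitrary zigzag, with the other entries staying attached to its ends.

\begin{theorem*}[\ref{mainConvex}]
A space $V$ with convex support is of finite type if and only if there is no pattern $e\le\dimv V$.
\end{theorem*}

Equivalently, the Tits form is positive on all non-zero dimension vectors $e\le\dimv V$. One would like this statement to hold for every $V$, but it is false: Example \ref{counter} is a counterexample of dimension $22$. The correct statement uses the \emph{grid quivers} of Section \ref{SectGrid}. These are finite quivers $\Gamma$ with a locally injective map $\pi$ to the square grid, and each has an explicit Tits form $q_\Gamma$.

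\begin{theorem*}[\ref{mainAll}]
An arbitrary bigraded space $V$ is of finite type if and only if $q_\Gamma(e)\ge1$ for all grid quivers $\Gamma$ and all dimension vectors $e\ne0$ with $\pi_*e\le\dimv V$.
\end{theorem*}

Both results rest on a description of the smallest badly behaved modules over a triangular algebra, given in Section \ref{SectFinite}. It also refines Bongartz's criterion \cite{Bo} to a single dimension vector.

\begin{theorem*}[\ref{ssc}]
Let $\A$ be strongly simply connected or the incidence algebra of a finite poset, and let $d$ be sincere. There are only finitely many isomorphism classes of modules of dimension vector $d$ if and only if $q_\A(e)\ge1$ for all $0\ne e\le d$.
\end{theorem*}

The closest earlier results for a fixed dimension vector are those of Magyar, Weyman and Zelevinsky for multiple flag varieties \cite{MWZ}, of Drozd and Kubichka for subspace representations of posets \cite{DK}, and of Bobi\'nski for quivers without relations \cite{Bob}; see also \cite{FN}. Our use of gradings and push-downs is modelled on covering theory \cite{Ga}.

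Section \ref{SectCases} treats grid algebras according to their support, and Section \ref{SectResults} returns to graded nilpotent pairs. We do not address the distinction between tame and wild for a fixed $V$.

\section{Theoretical background}
Throughout, $K$ is an algebraically closed field of any characteristic, and all modules are finite-dimensional.

\subsection{Graded nilpotent pairs}
Put $\hh=(-1,0)$, $\vv=(0,-1)$ and $\zz=\hh+\vv$. In pictures, $\hh$ points right and $\vv$ points down. The \emph{grid} is the quiver on $\Z^2$ with arrows $u\to u+\hh$ and $u\to u+\vv$. Graded nilpotent pairs on $V=\bigoplus_{u\in\Z^2}V_u$ are the representations of the grid on $V$ in which all squares commute. The Tits form of every staircase algebra of \cite{B1} is a restriction of
\[q(e)=\sum_{u\in\Z^2}\left(e_u^2-e_ue_{u+\hh}-e_ue_{u+\vv}+e_ue_{u+\zz}\right).\]

\subsection{Basics of representation theory}
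All algebras $\A=K\Q/I$ are triangular, that is, $\Q$ has no oriented cycle. We write $\A(i,j)$ for the subspace spanned by the paths from $i$ to $j$, and $S_j,P_j,I_j$ for the simple, projective and injective modules at $j$. The dimension vectors of modules $M,X,Y,\dots$ are denoted by $m,x,y,\dots$, and that of $S_j$ by $\eps_j$. We put $|m|=\sum m_j$, and $e<m$ means $e\le m$ and $e\neq m$.

A vector is \emph{sincere} if all its entries are positive, and \emph{thin} if they are at most $1$. It is \emph{of finite type} if it admits finitely many isomorphism classes of modules. A set of vertices is \emph{convex} if it contains every path between two of its elements.

If $\A$ is strongly simply connected, then so are its connected convex subcategories, and for every source $i$, different indecomposable summands of $\rad P_i$ lie in different components of $\Q\setminus\{i\}$ \cite{Sk}.

The minimal projective bimodule resolution of $\A$ \cite[1.5]{Ha} gives a complex $(C^\bullet(X,Y),\partial)$ with
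\[C^n(X,Y)=\bigoplus_{i,j}\Hom_K(X_i,Y_j)^{\dim\Ext^n(S_i,S_j)}\]
and cohomology $\Ext^\bullet(X,Y)$. It is exact in both variables and does not change on passing to a convex subcategory supporting $X$ and $Y$. Put
\[E(X,Y)=C^2(X,Y)/\partial C^1(X,Y).\]
This space contains $\Ext^2(X,Y)$, with equality if $C^3(X,Y)=0$, and it is compatible with the duality $D=\Hom_K(-,K)$. A short exact sequence in either variable gives an exact sequence of the functors $\Hom$, $\Ext^1$, $E$ which ends with $0$. If $\Ext^1(X,Y)$ or $E(X,Y)$ is non-zero, there is a non-trivial path from $\supp X$ to $\supp Y$.

Let $[X,Y]^0$, $[X,Y]^1$, $[X,Y]^2$ be the dimensions of $\Hom(X,Y)$, $\Ext^1(X,Y)$, $E(X,Y)$. Then
\[\langle x,y\rangle=[X,Y]^0-[X,Y]^1+[X,Y]^2\]
is bilinear in $x$ and $y$. The number of minimal relations from $i$ to $j$ is $\dim\Ext^2(S_i,S_j)$ \cite{Bo}, so $q_\A(x)=\langle x,x\rangle$ is the Tits form. We put $b_\A(x,y)=\langle x,y\rangle+\langle y,x\rangle$ and omit the index when it is clear. A \emph{root} is a dimension vector $e$ with $q(e)=1$.

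If $i$ is a source and $s\ne i$ is a sink, the coefficient of $e_ie_s$ in $q_\A(e)$ is
\begin{equation}\label{coeff}
\dim U_\A-\dim\A(i,s),\qquad U_\A=\A(-,s)\otimes_{\A^\circ}\A(i,-),
\end{equation}
where $\A^\circ$ is the full subcategory on the other vertices. Indeed, $U_\A$ is the space of paths of length at least two from $i$ to $s$, modulo the consequences of the relations with other end points.

The first two lemmas are standard; the first is the argument of Tits.

\begin{lemma}\label{tits}
Let $d$ be of finite type and $0\ne e\le d$. Then $e$ is of finite type and $q(e)\ge1$. If $q(e)=1$, there is an indecomposable module of dimension vector $e$.
\end{lemma}
\begin{proof}
The first claim follows by adding simple modules. The representation variety has dimension at least $\dim\GL_e-q(e)$ and finitely many orbits. So some module satisfies $\dim\End\le q(e)$.
\end{proof}

\begin{lemma}\label{descent}
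Let $|m|\ge2$ and $q(e)\ge1$ for all $0\ne e<m$. Let $j$ range over $\supp m$.
\begin{enumerate}
\item If $q(m)\le0$ and $|m|\ge3$, then $b(m,\eps_j)=0$ and $m-\eps_j$ is a root for all $j$.
\item If $q(m)=1$, then $b(m,\eps_j)=1$ for some $j$, and then $m-\eps_j$ is a root.
\item Let $q(m)=1$, and let $i\ne s$ in $\supp m$ be such that no root $m-\eps_j$ has both in its support. Then $m_i=m_s=1$, both $m-\eps_i$ and $m-\eps_s$ are roots, $b(m,\eps_i)=b(m,\eps_s)=1$, and $b(m,\eps_j)=0$ for $j\ne i,s$.
\end{enumerate}
\end{lemma}
\begin{proof}
All claims follow from $b(m,\eps_j)=q(m)+1-q(m-\eps_j)\le q(m)$ and $\sum_jm_jb(m,\eps_j)=2q(m)$.
\end{proof}

\subsection{Good modules}
\begin{definition}
A module $X$ is \emph{good} if
\begin{itemize}
\item $\supp X$ is convex and $X$ is faithful over the corresponding subcategory;
\item $\End X=K$ and $\Ext^1(X,X)=0$;
\item $E(S_j,X)=0=E(X,S_j)$ for all $j\in\supp X$.
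\end{itemize}
A vector $d$ is \emph{good} if all indecomposables of dimension vector at most $d$ are good. An indecomposable $M$ is \emph{minimal bad} if it is not good but all $e<m$ are good.
\end{definition}

\begin{lemma}\label{good}
Let $X$ be good, $U\subseteq X$ a submodule, and $\supp Z\subseteq\supp X$.
\begin{enumerate}
\item $E(Z,X)$, $E(U,Z)$ and $\Ext^1(U,X)$ vanish, and $x$ is a root.
\item Every good module of dimension vector $x$ is isomorphic to $X$.
\end{enumerate}
Hence a good vector $d$ is of finite type, and the indecomposables of dimension vector at most $d$ correspond bijectively to the roots $e\le d$.
\end{lemma}
\begin{proof}
The first part follows from the right exactness of $E$ and the exact sequence $\Ext^1(X,X)\to\Ext^1(U,X)\to E(X/U,X)$.

Two good modules of dimension vector $x$ have projective dimension at most one over their common support. The Cartan matrix is invertible, so after adding projective summands both are cokernels of injections in the same space $\Hom(P^1,P^0)$. As they have no self-extensions, both injections have open orbits under $\operatorname{Aut}P^1\times\operatorname{Aut}P^0$. These orbits coincide. The last claim now follows from Lemma \ref{tits}.
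\end{proof}

\section{Grid algebras}\label{SectGrid}
\begin{definition}
A \emph{grid quiver} is a finite quiver $\Gamma$ with a morphism $\pi$ to the grid, such that at each vertex at most one arrow of each direction starts and at most one arrow of each direction ends. A \emph{bend} is a path consisting of one horizontal and one vertical arrow. Two bends with the same end points form a \emph{square}. The \emph{grid algebra} $\A(\Gamma)$ is defined by requiring that all squares commute and all other bends vanish. Its Tits form is
\[q_\Gamma(e)=\sum_ue_u^2-\sum_{u\to w}e_ue_w+\sum_{(p,r)}e_pe_r,\]
where the last sum runs over the pairs joined by at least one bend.
\end{definition}

Parallel paths in $\Gamma$ have equal length. Every subquiver of $\Gamma$ is a grid quiver. Passing to the full subquiver on $\supp e$ does not increase $q_\Gamma(e)$, and preserves it if $\supp e$ is convex.

\subsection{Link to graded nilpotent pairs}
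The \emph{push-down} of a representation $N$ of $\Gamma$ is given by $(\pi_*N)_u=\bigoplus_{\pi(u')=u}N_{u'}$; we use the same notation for dimension vectors. The relations of $\A(\Gamma)$ say exactly that $\pi_*N$ is a graded nilpotent pair.

We say that $(\Gamma,e)$ \emph{fits into} $V$ if $e\neq0$ is sincere and $\pi_*e\le\dimv V$. Up to isomorphism, only finitely many pairs fit into $V$. One of them is $(\Gamma(V),\dimv V)$, where $\Gamma(V)$ is the full subquiver of the grid on the support of $V$. Its modules are the graded nilpotent pairs on $V$.

\begin{lemma}\label{pushdown}
If $V$ is of finite type and $(\Gamma,e)$ fits into $V$, then $e$ is of finite type.
\end{lemma}
\begin{proof}
It suffices to show that $\pi_*$ is finite-to-one on isomorphism classes. We use the completion argument of Hall and Stallings \cite{St}. Choose a rectangle containing $\pi(\Gamma)$. Add vertices to $\Gamma$ until all fibres over the rectangle have the same size. Then add arrows until each arrow of the rectangle induces a bijection of fibres.

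Extend $N$ by zero and disregard the relations. The pull-back of $\pi_*N$ has the space $\bigoplus_{\pi(u')=\pi(u)}N_{u'}$ at $u$. The summands with $u'=u$ form a copy of $N$, and the others form a complementary subrepresentation. The Krull--Remak--Schmidt theorem leaves finitely many choices for $N$.
\end{proof}

\subsection{General properties}
A \emph{cocycle} is an integer function on the arrows of $\Gamma$ with equal sums along the two bends of each square. It is a \emph{coboundary} if it has the form $(u\to w)\mapsto f(w)-f(u)$. Let $k(\Gamma)$ be the rank of the group of cocycles modulo coboundaries. This is the first Betti number of the complex obtained by filling in the squares. For a subquiver of the grid it is the number of \emph{holes}, that is, of bounded components of the complement of this complex in the plane.

The \emph{wall} $\W_\alpha$ of an arrow $\alpha$ is its class under the equivalence relation generated by being opposite in a square. It consists of parallel arrows $u_t\to v_t$, with $t$ in an interval, which are joined by arrows $u_t\to u_{t+1}$ and $v_t\to v_{t+1}$. Its indicator function $c_\alpha$ is a cocycle.

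A module $N$ is \emph{graded} if there are decompositions $N_u=\bigoplus_{n\in\Z}N_{u,n}$ and a cocycle $c$, not a coboundary, such that each arrow $\alpha$ raises degrees by $c(\alpha)$.

\begin{lemma}\label{torus}
Let $k(\Gamma)\ge2$. If some module of dimension vector $d$ is not graded, then infinitely many isomorphism classes of dimension vector $d$ are graded.
\end{lemma}
\begin{proof}
Put $k=k(\Gamma)$ and choose $k$ cocycles which are independent modulo coboundaries. They define an action of $\T=(K^*)^k$ on the representation variety by rescaling arrows. Put $\mathbb G=\GL_d\times\T$, and let $\rho(N)$ be the codimension in $\T$ of the projection of the stabilizer $\mathbb G_N$. If $\rho(N)<k$, some one-parameter subgroup of $\mathbb G_N$ has non-trivial image in $\T$, and its weight spaces make $N$ graded. If $\rho(N)>0$, the $\T$-translates of $N$ meet infinitely many isomorphism classes. So it suffices to find $N$ with $\rho(N)=1$.

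By assumption there is an $N$ with $\rho(N)>0$. Choose one whose $\mathbb G$-orbit $\Orb$ has minimal dimension. The characters $\chi$ of $\T$ for which $f_\chi(gN)=\chi(g)$ defines a regular function on $\Orb$ form a lattice of rank $\rho(N)$. Let $Z$ be the normalization of $\overline\Orb$. Since $0\in\overline\Orb$, there is a $\mathbb G$-fixed point in $Z$, so $f_\chi$ is not a unit on $Z$ for $\chi\neq1$. Hence $Z\setminus\Orb$ contains a prime divisor.

The $\chi$ for which $f_\chi$ has order zero along this divisor form a lattice of rank at least $\rho(N)-1$. They are trivial on the stabilizer of a general point of the divisor. As normalization is finite, the image $N'\in\overline\Orb\setminus\Orb$ of this point has $\rho(N')\ge\rho(N)-1$. Minimality gives $\rho(N')=0$, so $\rho(N)=1$.
\end{proof}

\section{Dimension vectors of finite type}\label{SectFinite}
\subsection{Reductions}
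\begin{proposition}\label{faithful}
Let $M$ be a faithful indecomposable module over a triangular algebra. If $q(m)\ge1$ and all $e<m$ are good, then $M$ is good.
\end{proposition}
\begin{proof}
We have $\End M=K$ by an argument of Ringel \cite{Ri}. Otherwise, choose a non-zero nilpotent endomorphism whose image $U$ has minimal dimension. Then $U$ lies in its kernel and, by minimality, projects injectively to an indecomposable summand $N$ of this kernel. As $N$ is not a summand of $M$, we get $\Ext^1(U,N)\ne0$. This contradicts Lemma \ref{good}.

It suffices to show $E(S_p,M)=0$ for all $p$. Indeed, duality then gives $E(M,S_p)=0$, and hence $1\le q(m)=1-[M,M]^1$.

Assume that $E(S_p,M)\ne0$. By right exactness there is a module $W$ with $DE(S_p,-)\cong\Hom(-,W)$. A good module which is non-zero at $p$ has no non-zero map to $W$. This has two consequences.
\begin{itemize}
\item[(i)] If $\dimv L<m$ and $g\colon L\to W$, some endomorphism of $L$ is the identity on $L_p$ and has image in $\ker g$. To see this, project to the indecomposable summands which are non-zero at $p$.
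\item[(ii)] If $X'$ is indecomposable, $X'_p\ne0$, $Y'\subseteq W$ and $x'+y'<m$, then $\Ext^1(Y',X')=0$. Indeed, for any extension the map from (i) restricts to an automorphism of $X'$.
\end{itemize}

\emph{Step 1: $S_p$ is neither a quotient nor a submodule of $M$.}
Let $M/N\cong S_p$. Some indecomposable summand $N_1$ of $N$ has $E(S_p,N_1)\ne0$, so it vanishes at $p$. The induced extension $M_1$ of $S_p$ by $N_1$ does not split. It is therefore indecomposable, and $E(S_p,M_1)\cong E(S_p,N_1)\ne0$. Thus $M_1$ is not good, so $N=N_1$ and $m_p=1$.

Since $M$ is faithful, $P_p$ embeds in $M$ and $R=\rad P_p$ embeds in $N$. By Lemma \ref{good}, $R$ has projective dimension at most one and $\Ext^1(R,N)=0$. Hence $E(S_p,N)=\Ext^2(S_p,N)=\Ext^1(R,N)=0$, a contradiction.

Let $S_p\subseteq M$. Some indecomposable summand $N_1$ of $M/S_p$ has $E(S_p,N_1)\ne0$. Also $\Ext^1(N_1,S_p)\ne0$, because $M$ is indecomposable. Convexity gives $p\in\supp N_1$, which is impossible as $N_1$ is good.

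\emph{Step 2: an exact sequence.}
Choose $0\ne\phi\colon M\to W$ with image $Y$ of minimal dimension, and let $X=\ker\phi$. Then $Y$ is indecomposable and $E(S_p,Y)\ne0$. A submodule generated by one non-zero vector of $M_p$ is indecomposable, and proper by Step 1. So $\phi$ vanishes on it, and $X_p=M_p$.

Write $X=X_1\oplus X_2$ with $X_1$ indecomposable and non-zero at $p$. If $X_2\ne0$, then (ii) applied to $M/X_2$ makes $X_1$ a summand of $M$. So $X$ is indecomposable, and both $X$ and $Y$ are good. The spaces $\Hom(X,Y)$, $\Hom(Y,X)$ and $\Hom(M,X)$ vanish. There is a path from $p$ to $\supp Y$, so by convexity there is none from $\supp Y$ to $p$.

We claim that
\begin{equation}\label{EX}E(-,X)=0.\end{equation}
Let $E(S_j,X)\ne0$. Then $j\notin\supp X$, and there is a path from $j$ to $\supp X$. Choose a source $k$ of the quiver with a possibly trivial path to $j$. By convexity $k\notin\supp X$, so $S_k$ is a quotient of $Y$. It is a proper quotient, since $E(S_p,S_k)=0$.

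By (ii), the class of $M$ in $\Ext^1(Y,X)$ vanishes on the kernel of $Y\to S_k$. So there is a non-split extension $L$ of $S_k$ by $X$. It is indecomposable and smaller than $M$, hence good. Convexity of $\supp L$ forces $j=k$, and then $E(S_j,X)\cong E(S_j,L)=0$. This proves \eqref{EX}.

\emph{Step 3: for every vertex $j$,}
\begin{equation}\label{pairing}
[M,S_j]^0\le[S_j,X]^1,\qquad[S_j,X]^0\le[M,S_j]^1.
\end{equation}
For $j=p$ this follows from Step 1, so let $j\ne p$. Choose a linear form $\ell$ on $\End_K(M_p)$ with $\ell(\mathrm{id})=1$. As $\Hom(M,X)=0$, there is a linear form $\mu$ on $C^1(M,X)$ with $\mu(\partial f)=\ell(f_p)$ for all $f\in C^0(M,X)$. For $\theta\in\Hom(M,S_j)$ and a cocycle $\eta\in C^1(S_j,X)$, consider $\mu(\theta^*\eta)$. This vanishes if $\eta$ is a coboundary, since $j\ne p$. We obtain a pairing
\[\Hom(M,S_j)\times\Ext^1(S_j,X)\to K.\]
Let $\theta\ne0$. By (i) there is a homomorphism $\ker\theta\to X$ which is the identity at $p$. Extend it linearly to $f\in C^0(M,X)$. Then $\partial f$ restricts to zero on $\ker\theta$, so $\partial f=\theta^*\eta$ for a cocycle $\eta$, and $\mu(\theta^*\eta)=1$. This gives the first inequality.

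For the second, pair $\iota\in\Hom(S_j,X)$ with a cocycle $\eta\in C^1(M,S_j)$ by $\mu(\iota_*\eta)$. If $\iota\ne0$, then (i) gives a homomorphism $M\to X/\iota(S_j)$ which is the identity at $p$. A linear lift $f$ satisfies $\partial f=\iota_*\eta$ for a cocycle $\eta$, and $\mu(\iota_*\eta)=1$.

\emph{Step 4: $E(M,S_s)\ne0$ for some $s\in\supp X$, and $E(X,Y)\ne0$.}
Consider the linear form
\[F(v)=\langle m,v\rangle+\langle v,x\rangle=b(x,v)+\langle y,v\rangle=b(m,v)-\langle v,y\rangle.\]
By \eqref{EX} and \eqref{pairing}, $F(\eps_j)\le[M,S_j]^2$ for all $j$.

We have $\Hom(S_p,X)=0$. Since $\Ext^1(Y,S_p)=0$, Step 1 also gives $\Hom(X,S_p)=0$. Thus $b(x,\eps_p)\le0$. By Lemma \ref{descent} there is a root $x'=x-\eps_k$ with $b(x,\eps_k)=1$, and $k\ne p$. Let $X'$ be the corresponding good module. By (ii), $\langle y,x'\rangle\ge0$. Therefore $F(x')\ge b(x,x')=1$, and $F(\eps_s)\ge1$ for some $s\in\supp X$. In particular $E(M,S_s)\ne0$.

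As $E(X,S_s)=0$, it follows that $E(Y,S_s)\ne0$. So $s\notin\supp Y$, and there is a path from $\supp Y$ to $s$. Hence $s\ne p$, and convexity gives $\langle\eps_s,y\rangle=0$. Thus $b(m,\eps_s)=F(\eps_s)\ge1$.

Suppose that $E(X,Y)=0$. Then $1\le q(m)=2-[Y,X]^1-[X,Y]^1$ and $[Y,X]^1\ge1$, so $q(m)=1$ and $\langle x,y\rangle=0$. It follows that $m-\eps_s$ is a root. The corresponding good module $N$ has $p$ and $\supp Y$ in its support, so $\Hom(N,Y)=0=E(N,Y)$. This contradicts $\langle m-\eps_s,y\rangle=1$.

\emph{Step 5: conclusion.}
Write $DE(-,S_s)\cong\Hom(W^*,-)$. Steps 1--4, applied to $DM$ and $s$, give an exact sequence $0\to Z\to M\to X^*\to0$ in which $Z$ is a quotient of $W^*$ and
\[E(X^*,-)=0,\qquad E(Z,X^*)\ne0.\]
Since $X$ is good and $s\in\supp X$, we have $\Hom(Z,X)=0$.

If $X+Z=M$, then $X^*$ is a quotient of $X$, and \eqref{EX} gives $E(Z,X^*)=0$. Otherwise $X$ is a direct summand of $X+Z$ by (ii). The projection to $X$ kills $Z$, so $X\cap Z=0$ and $X$ embeds in $X^*$. Then $E(X,Y)=0$. Both cases are contradictory.
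\end{proof}

\begin{proposition}\label{minbad}
Let $M$ be a minimal bad $\A$-module with support $\Sigma$. Let $\A'$ be the quotient of $\A$ by the vertices outside $\Sigma$, and let $\B=\A/\Ann M$. One of the following holds.
\begin{itemize}
\item[(a)] $\Sigma$ is convex and $q_\A(m)\le0$.
\item[(b)] $\Sigma$ is not convex, $q_{\A'}(m)\le q_\B(m)=1$, and there are $i,s\in\Sigma$ for which the conclusions of Lemma \ref{descent}(3) hold over $\B$. The roots $m-\eps_i$ and $m-\eps_s$ belong to good $\A$-modules. Every path between vertices of $\Sigma$ which leaves $\Sigma$ runs from $i$ to $s$ and has no inner vertex in $\Sigma$. In the convex hull of $\Sigma$, the vertex $i$ is a source and $s$ is a sink.
\end{itemize}
\end{proposition}
\begin{proof}
If a $\B$-module is good over $\A$, then $\A$ and $\B$ agree on its support, and it is good over $\B$. So all $e<m$ are good over $\B$. By Lemma \ref{tits}, each root $e<m$ of $q_\B$ belongs to a good $\A$-module. Its support is thus convex in $\Q$, and $\A$ and $\B$ agree on it.

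Let $q_\B(m)\le0$. Then $|m|\ge3$, since $M$ is faithful and indecomposable over $\B$. By Lemma \ref{descent}, any two vertices of $\Sigma$ lie in the support of a root $m-\eps_j$. So $\Sigma$ is convex, $\A'=\B$, and (a) holds.

Let $q_\B(m)\ge1$. By Proposition \ref{faithful}, $M$ is good over $\B$, so $q_\B(m)=1$. As $M$ is not good over $\A$, there are $i\ne s$ in $\Sigma$ such that some path from $i$ to $s$ leaves $\Sigma$, or $\A(i,s)\to\B(i,s)$ is not injective. No root $m-\eps_j$ has both vertices in its support, so Lemma \ref{descent}(3) applies.

Hence $\Sigma\setminus\{i\}$ and $\Sigma\setminus\{s\}$ are convex, and $\A$ and $\B$ agree on both. This gives the statements about paths and about the convex hull. By \eqref{coeff},
\[q_{\A'}(m)=1-\dim\ker\big(\A'(i,s)\to\B(i,s)\big).\]
If $\Sigma$ is convex, this kernel is non-zero and (a) holds. Otherwise (b) holds.
\end{proof}

\subsection{The criterion}
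\begin{theorem}\label{ssc}
Let $\A$ be strongly simply connected or the incidence algebra of a finite poset. For a sincere vector $d$, the following are equivalent:
\begin{enumerate}
\item $d$ is of finite type;
\item $q_\A(e)\ge1$ for all $0\ne e\le d$;
\item $d$ is good.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemmas \ref{tits} and \ref{good}, only $2\Rightarrow3$ remains. By induction on the number of vertices, $d$ is good on each proper convex subcategory.

On such a subcategory, $\dim\A(u,w)\le1$ for all $u,w$. Otherwise, choose a counterexample with the fewest vertices between $u$ and $w$, and restrict $P_u$ to these vertices. Factoring out the hyperplanes of $\A(u,w)$ gives infinitely many non-isomorphic thin modules, although $d$ is sincere and of finite type there.

Suppose that $M$ is minimal bad with $m\le d$. Then Proposition \ref{minbad}(b) holds, and the convex hull of $\Sigma$ is all of $\Q$. Let $\Delta\neq\emptyset$ be the complement of $\Sigma$. There is no path between $\Delta$ and $\Sigma\setminus\{i,s\}$.

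The kernel $J$ of $\A(i,s)\to\B(i,s)$ is non-zero. Otherwise all paths from $i$ to $s$ through $\Delta$ vanish in $\A$. This is impossible in an incidence algebra. It also makes $\rad P_i$ the direct sum of two non-zero modules, supported on $\Delta$ and on $\Sigma\setminus\{i\}$. As $\Q\setminus\{i\}$ is connected, $\A$ is then not strongly simply connected either.

Let $R$ and $R'$ be the restrictions of $P_i$ and $I_s$ to $\Delta$. They are thin. Put $n=\dim\Hom(R,R')$. Since $U_\A\cong U_\B\oplus D\Hom(R,R')$, formula \eqref{coeff} gives
\[q_\A(m)=1+n-\dim J\le n.\]
Let $Z$ be the image of a general map $R\to R'$. By thinness, $\Hom(R,R')$, $\Hom(R,Z)$ and $\End Z$ are isomorphic.

The restriction $P$ of $P_i$ to $\{i\}\cup\Delta$ is thin and indecomposable, hence good. For $L$ supported in $\supp P$, we have $\Ext^1(L,S_i)=0$, so $E(L,R)$ embeds in $E(L,P)=0$. Thus $E(Z,Z)=0=E(S_i,Z)$. It follows that $q_\A(z)\le n$ and $\langle\eps_i,z\rangle=-n$. Dually $\langle z,\eps_s\rangle=-n$. Hence $q_\A(m+z)\le0$, although $m+z\le d$.
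\end{proof}

\section{Properties depending on the support}\label{SectCases}
We now apply Proposition \ref{minbad} to grid algebras.

\subsection{Supports without holes}
\begin{lemma}\label{alternative}
Let $d$ be a sincere vector on a grid quiver $\Gamma$ which is not good. One of the following holds.
\begin{itemize}
\item[(A)] Some $0\ne e\le d$ has connected convex support and satisfies $b_\Gamma(e,\eps_j)=0$ for all $j\in\supp e$. Moreover,
\begin{equation}\label{star}e_p+e_r\le e_u+e_{u'}\end{equation}
for each square in $\supp e$ with source $p$, sink $r$ and middle vertices $u,u'$.
\item[(B)] Some minimal bad $M$ with $m\le d$ satisfies Proposition \ref{minbad}(b). The full subquiver $\Lambda$ on $\Sigma$ has exactly one arrow $\alpha$ at $i$ and exactly one arrow $\beta\ne\alpha$ at $s$. These are the only arrows of $\W_\alpha$ and $\W_\beta$ in the convex hull of $\Sigma$. The cocycles $c_\alpha$ and $c_\beta$ both have sum $1$ along a common closed walk.
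\end{itemize}
\end{lemma}
\begin{proof}
Good modules satisfy \eqref{star}. Indeed, the vanishing of $E(X,S_r)$ and $E(S_p,X)$ says that in the complex $X_p\to X_u\oplus X_{u'}\to X_r$ the first map is injective and the second is surjective.

Choose $M$ minimal bad with $m\le d$. In case (a), we have $|m|\ge3$ and take $e=m$. Lemma \ref{descent} gives the equations. The Tits form of a square is positive definite, so for each square in $\Sigma$ there is a vertex $j\in\Sigma$ outside it. The root $m-\eps_j$ then gives \eqref{star}.

In case (b), choose a path $\omega$ from $i$ to $s$ which leaves $\Sigma$. At most two arrows start at $i$, and one of them belongs to $\omega$. So the connected quiver $\Lambda$ has exactly one arrow $\alpha$ at $i$, and dually one arrow $\beta$ at $s$. They differ because $\omega$ has length at least two.

Suppose that $i$ and $s$ are the source and sink of a square. Exactly one middle vertex $w$ lies outside $\Sigma$, and the convex hull is $\Sigma\cup\{w\}$. Here $\A'(i,s)=0$, so $\B=\A(\Lambda)$, and $q_\B$ is the restriction of $q_\Gamma$. Within the hull, $w$ is joined only to $i$ and $s$. Thus $e=m+\eps_w$ satisfies the equations in (A). Inequality \eqref{star} is clear for this square. Every other square of the hull lies in $\Sigma\setminus\{i\}$ or $\Sigma\setminus\{s\}$, which support good modules. So (A) holds.

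Suppose that there is no such square. Write $\W_\alpha=\{u_t\to v_t\}$ with $u_0=i$. For $t<0$, the vertex $u_t$ precedes $i$, so it is not in the hull. Let $v_t$ be in the hull for some $t>0$. Then $v_1$ lies on a path from $v_0\in\Sigma\setminus\{i\}$ to $\Sigma$, so $v_1\in\Sigma$. The path $i\to u_1\to v_1$ leaves $\Sigma$, which forces $v_1=s$, against our assumption. The argument for $\W_\beta$ is dual.

Finally, $\Sigma\setminus\{i,s\}$ is connected. Walk along $\alpha$, through this set, along $\beta$ and back along $\omega$. This closed walk proves (B).
\end{proof}

\begin{proposition}\label{noholes}
If $k(\Gamma)=0$, the three conditions of Theorem \ref{ssc} are equivalent for every sincere vector $d$ over $\A(\Gamma)$. If they fail, then (A) holds.
\end{proposition}
\begin{proof}
Case (B) implies $k(\Gamma)\ge1$, and in case (A) we have $q_\Gamma(e)=0$.
\end{proof}

\subsection{Convex supports}
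\begin{lemma}\label{patterns}
Let $\Gamma$ be a finite convex subquiver of the grid, and let $e$ be as in (A). Then $e$ is bounded below by a pattern.
\end{lemma}
\begin{proof}
Assume that $e$ is not bounded below by a pattern of the first type. Put $\Sigma=\supp e$ and $\kappa(u)=e_u-e_{u+\hh}-e_{u+\vv}+e_{u+\zz}$. The equations in (A) read
\begin{equation}\label{rad}\kappa(u)+\kappa(u-\zz)=0\qquad(u\in\Sigma).\end{equation}

We first show that no vertex has four neighbours in $\Sigma$. Otherwise, choose such a vertex $u$ for which neither $u+\hh$ nor $u+\vv$ is one. By convexity $u\pm(\hh-\vv)\in\Sigma$, so $e_u=1$ by our assumption. Then $\kappa(u-\zz)\le0$: this is \eqref{star} if $u-\zz\in\Sigma$, and is clear otherwise.

If $u+\zz\notin\Sigma$, then $\kappa(u)<0$. If $u+\zz\in\Sigma$, the choice of $u$ gives $u+2\hh,u+2\vv\notin\Sigma$. By convexity $u+\zz$ is then a sink, and $\kappa(u)=-\kappa(u+\zz)=-e_{u+\zz}<0$. In both cases \eqref{rad} fails.

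Each diagonal $u+\Z\zz$ therefore meets $\Sigma$ in at most two vertices, and two such vertices span a square. Squares on adjacent diagonals share a side. Three squares on consecutive diagonals lie in a row or a column, since otherwise their common vertex has four neighbours. So $\Sigma$ is a chain of disjoint ladders of width two, with zigzags attached at their lower left and upper right corners.

Along a zigzag, the entries of $e$ form an arithmetic progression by \eqref{rad}. At a corner to which a zigzag is attached, twice the entry is a sum of three positive entries, so the entry is at least $2$. Two ladders would thus give a pattern of the first type. Without a ladder, the form is positive definite on $\Sigma$. So there is exactly one ladder, which we may take to be horizontal with $k\ge2$ columns.

Let $u_1,\dots,u_k$ be its upper entries and $l_1,\dots,l_k$ its lower entries. Let the left and right tails have $a\ge0$ and $a'\ge0$ further vertices. Let $l_0$ and $u_{k+1}$ be the entries of the tails next to the ladder, or $0$ for an empty tail, and put $u_0=l_{k+1}=0$. Then $l_0=a\sigma$ and $l_1=(a+1)\sigma$ for some $\sigma>0$, and $u_k=(a'+1)(u_k-u_{k+1})$. For $1\le j\le k$, equation \eqref{rad} gives
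\[2u_j+l_{j+1}=u_{j-1}+u_{j+1}+l_j,\qquad 2l_j+u_{j-1}=l_{j-1}+l_{j+1}+u_j.\]
With $\tau=u_1>0$, we obtain for $j\le k+1$:
\[\begin{array}{c|ccccc}
j&2&3&4&5&6\\\hline
u_j&\sigma+\tau&2\sigma&2\sigma-\tau&\sigma-\tau&0\\
l_j&(a+2)\sigma-\tau&(a+2)\sigma-2\tau&(a+1)\sigma-2\tau&a\sigma-\tau&a\sigma
\end{array}\]
Thus $k\le5$. For $k=5$ we get $a=0$ and $l_5<0$. For $k=4$ we get $\tau=a\sigma$, so $a\ge1$ and $l_4\le0$. For $k=3$ the boundary conditions give $(a+1)(a'+1)=4$, and for $k=2$ they give $aa'=4$. In these cases $e$ is a positive integer multiple of one of the last four patterns.
\end{proof}

\subsection{Supports with holes}
\begin{proposition}\label{holes}
Suppose that $q_\Gamma(e)\ge1$ for all pairs $(\Gamma,e)$ which fit into $V$. Then all these pairs are of finite type.
\end{proposition}
\begin{proof}
Assume the contrary. Among the pairs of infinite type, choose $(\Gamma,d)$ with the largest number of vertices and, subject to this, the smallest number of arrows.

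\emph{Step 1: reduction to one hole.}
A graded module $N$ of dimension vector $d$ is pushed down from the grid quiver $\Gamma'$ whose vertices are the $(u,n)$ with $N_{u,n}\ne0$. Its arrows are the $(u,n)\to(w,n+c(\gamma))$ for the arrows $\gamma\colon u\to w$ of $\Gamma$. Since $c$ is not a coboundary, $\Gamma'$ has more vertices than $\Gamma$, or the same vertices and fewer arrows. The resulting pair fits into $V$, so it is of finite type.

There are finitely many such pairs and maps $\Gamma'\to\Gamma$. Hence only finitely many isomorphism classes of dimension vector $d$ are graded. Fix a module $N$ of dimension vector $d$ which is not graded. Lemma \ref{torus} gives $k(\Gamma)\le1$.

The vector $d$ is not good, and the hypothesis excludes (A). So we are in case (B) of Lemma \ref{alternative}, whose notation we keep. In particular $k(\Gamma)=1$ and $q_\Lambda(m)\le1$. Let $\omega$ be a path from $i$ to $s$ which leaves $\Sigma$, and put $\Sigma_0=\Sigma\setminus\{i,s\}$.

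We will find two subquivers $\Lambda'$ and $G$ which have exactly two vertices $i',s'$ and no arrow in common, such that $i'$ is a source and $s'$ is a sink of both. They will carry sincere vectors $m',g\le d$, equal to $1$ at $i'$ and $s'$, with $q_{\Lambda'}(m')\le1$ and $q_G(g)=1$. Let $e$ be the vector on $\Lambda'\cup G$ extending $m'$ and $g$. Each bend of the union lies in one of the two parts, so
\[q_{\Lambda'\cup G}(e)\le q_{\Lambda'}(m')+q_G(g)-2\le0.\]
This contradicts the hypothesis.

If $\omega$ is straight, take $\Lambda'=\Lambda$, $m'=m$, $G=\omega$ and $g=(1,\dots,1)$. From now on, assume that $\omega$ turns.

\emph{Step 2: cutting along two walls.}
Let $i'$ be the last tail of an arrow in $\W_\alpha$, and let $s'$ be the first head of an arrow in $\W_\beta$. The path $\omega$ uses no arrow of these walls. So it passes through $i'$ strictly before its first turn, and through $s'$ strictly after its last turn. Each tail of $\W_\alpha$ is thus joined to each head of $\W_\beta$ by a non-trivial path through $i'$ and $s'$. In particular, no vertex is both, and no square contains arrows of both walls.

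Delete the arrows of both walls, and let $T$ be the component containing $\omega$. It contains the paths just described. As $k(\Gamma)=1$ and $c_\alpha,c_\beta$ have sum $1$ along the same closed walk, $c_\alpha-c_\beta$ is the coboundary of a function $f$ with $f(i)=0$. This function is $0$ on $T$. It is $1$ on $\Sigma_0$, on the heads of $\W_\alpha$ and on the tails of $\W_\beta$. So $T$ is a full subquiver disjoint from $\Sigma_0$, and the arrows joining it to the rest of $\Gamma$ are exactly those of the two walls.

Every cocycle on $T$ extends to $\Gamma$: put $0$ on the arrows away from $T$, and determine the values on each wall square by square. The extension is cohomologous to a rational multiple of $c_\alpha$, which vanishes on $T$. Hence $k(T)=0$. By the hypothesis and Proposition \ref{noholes}, $d|_T$ is good over $\A(T)$.

\emph{Step 3: construction of $G$.}
A square with a bend in $T$ lies in $T$, so $N|_T$ is an $\A(T)$-module. Suppose that $N|_T=N_1\oplus N_2$, where $N_1$ vanishes at the heads of $\W_\beta$ and $N_2$ vanishes at the tails of $\W_\alpha$. Placing $N_1$ in degree $-1$ and everything else in degree $0$ would grade $N$ with respect to $c_\alpha$.

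So some indecomposable summand of $N|_T$ is non-zero both at a tail of $\W_\alpha$ and at a head of $\W_\beta$. It is good, and by convexity its support contains $i'$ and $s'$. Let $g\le d|_T$ be a minimal root of $q_T$ whose support contains $i'$ and $s'$. Let $G$ be the full subquiver on this support, which is convex in $T$, so $q_G(g)=1$.

By Lemma \ref{descent}(3), $g_{i'}=g_{s'}=1$, and $g-\eps_{i'}$ and $g-\eps_{s'}$ are roots. Their supports are convex in $T$, and $T$ contains a path from $i'$ to $s'$. Hence $i'$ is a source and $s'$ is a sink of $G$.

\emph{Step 4: construction of $\Lambda'$.}
Write $\W_\alpha=\{u_t\to v_t\}$ with $i=u_0$ and $i'=u_r$. If $r>0$, replace the end $v_0\leftarrow i$ of $\Lambda$ by
\[v_0\to v_1\to\dots\to v_r\leftarrow i',\]
with entry $1$ at the new vertices. Proceed dually at $s$, and call the result $(\Lambda',m')$.

The vertices $v_1,\dots,v_r$ are successors of $\Sigma$ outside its convex hull. Their counterparts at $s$ are predecessors of $\Sigma$ outside the hull. So all of them are new and distinct, and none lies in $T$. Thus $\Lambda'$ meets $G$ only in $i'$ and $s'$.

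The replacement neither creates nor destroys a bend, because $v_1\notin\Sigma$ and $\alpha$ has been removed. It adds equally many vertices and arrows, each contributing $1$ to its sum in the Tits form. Hence $q_{\Lambda'}(m')=q_\Lambda(m)\le1$, as required.
\end{proof}

\section{Results for graded nilpotent pairs}\label{SectResults}
\begin{theorem}\label{mainAll}
A bigraded vector space $V$ is of finite type if and only if $q_\Gamma(e)\ge1$ for all grid quivers $\Gamma$ and all dimension vectors $e\ne0$ with $\pi_*e\le\dimv V$.

If $\Gamma(V)$ has no holes, it suffices to test $\Gamma=\Gamma(V)$. For such $V$ of finite type, the orbits of graded nilpotent pairs correspond bijectively to the ways of writing $\dimv V$ as an unordered sum of roots of $q_{\Gamma(V)}$.
\end{theorem}
\begin{proof}
By restricting to the support of $e$, it suffices to test the pairs which fit into $V$. The condition is necessary by Lemmas \ref{pushdown} and \ref{tits}, and sufficient by Proposition \ref{holes}. The second part follows from Proposition \ref{noholes} and Lemma \ref{good}.
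\end{proof}

The criterion consists of finitely many integer inequalities. In particular, finite type does not depend on $K$.

\begin{theorem}\label{mainConvex}
If $V$ has convex support, the following are equivalent:
\begin{enumerate}
\item $V$ is of finite type;
\item $q(e)\ge1$ for all $0\ne e\le\dimv V$;
\item there is no pattern $e\le\dimv V$.
\end{enumerate}
In particular, the answer depends only on the numbers $\min(\dim V_u,5)$.
\end{theorem}
\begin{proof}
The form $q_{\Gamma(V)}$ is the restriction of $q$. There are no holes, since the filled complex meets each horizontal line in an interval. Every pattern satisfies \eqref{rad}, hence has $q(e)=0$. Now apply Proposition \ref{noholes} and Lemma \ref{patterns}.
\end{proof}

Taking all dimensions on a Young diagram equal to $5$ gives back the classification by shape: all spaces of shape $\lambda$ are of finite type exactly when $\lambda$ contains the support of no pattern.

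Theorem \ref{ssc} also covers the tuples studied in \cite{B2}, because commuting graded tuples with a given convex support are the modules over its incidence algebra.

\begin{corollary}
A $\Z^n$-graded space $V$ with convex support carries finitely many graded nilpotent $n$-tuples, up to graded base change, if and only if the Tits form of the incidence algebra of its support is positive on all $0\ne e\le\dimv V$.
\end{corollary}

The last example shows that three hypotheses cannot be dropped: convexity in Theorem \ref{mainConvex}, the absence of holes in the second part of Theorem \ref{mainAll}, and sincerity in Theorem \ref{ssc}.

\begin{example}\label{counter}
Let $V$ have the dimension vector
\[d=\begin{matrix}
0&0&0&0&0&1&1\\
0&0&0&1&1&2&1\\
0&1&1_p&1_{p'}&0&1&0\\
0&1&0&1_r&1_{r'}&1&0\\
1&2&1&1&0&0&0\\
1&1&0&0&0&0&0
\end{matrix}\]
where the subscripts name four vertices. We show that $V$ is of infinite type, although $q(e)=q_{\Gamma(V)}(e)\ge1$ for all $0\ne e\le d$.

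Let $\Lambda$ be $\Gamma(V)$ without the arrow $p'\to r$. It consists of two squares and two zigzags of six vertices each. For $e\le d$ we have
\begin{equation}\label{contact}
q(e)=q_{\Gamma(V)}(e)=q_\Lambda(e)+e_pe_r+e_{p'}e_{r'}-e_{p'}e_r.
\end{equation}
Consider one of the two vertices at which $d$ equals $2$. Let $t$ be the entry of $e$ there, and let $a_1,a_2$ be the entries at the adjacent ends of the zigzags. In its square, let $s_1,s_2$ be the entries at the source and sink, and let $c$ be the remaining entry. Then $q_\Lambda(e)$ is the sum of $\frac12(e_u-e_w)^2$ over the ten arrows $u\to w$ of the zigzags and of
\[\tfrac12(a_1+a_2-t)^2+\tfrac12(s_1+s_2-t)^2+\tfrac14(s_1+s_2-2c)^2+\tfrac14(s_1-s_2)^2\]
over the two squares.

If this sum vanishes, then $e$ is constant on each zigzag, and the two constants have an even sum. Below $d$, this happens only for $e=0$ and $e=d$. So $q_\Lambda(d)=0$, and $V$ is of infinite type.

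On the other hand, $q(d)=1$. For $0\ne e<d$ we have $q_\Lambda(e)\ge1$. The remaining terms in \eqref{contact} have a non-negative sum unless $e_{p'}=e_r=1$ and $e_p=e_{r'}=0$, in which case their sum is $-1$. In that case $e$ is a sum of two non-zero vectors whose supports are joined by no arrow or relation of $\Lambda$, so $q_\Lambda(e)\ge2$. Hence $q(e)\ge1$ in all cases.
\end{example}

\begin{thebibliography}{99}
\bibitem{Bob} G.~Bobi\'nski, \emph{A characterization of representation infinite quiver settings}, arXiv:1903.04849.
\bibitem{Bo} K.~Bongartz, \emph{Algebras and quadratic forms}, J. London Math. Soc. (2) 28 (1983), 461--469.
\bibitem{B1} M.~Boos, \emph{Staircase algebras and graded nilpotent pairs}, arXiv:1509.04584.
\bibitem{B2} M.~Boos, \emph{Multi-graded nilpotent tuples}, arXiv:1609.08593.
\bibitem{DK} Yu.~A.~Drozd, E.~A.~Kubichka, \emph{Dimensions of finite type for representations of partially ordered sets}, arXiv:math/0404242.
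\bibitem{FN} L.~Fresse, K.~Nishiyama, \emph{Double flag varieties of Levi type with a finite number of orbits}, arXiv:2609.21092.
\bibitem{Ga} P.~Gabriel, \emph{The universal cover of a representation-finite algebra}, Lecture Notes in Math. 903, Springer, 1981, 68--105.
\bibitem{Ha} D.~Happel, \emph{Hochschild cohomology of finite-dimensional algebras}, Lecture Notes in Math. 1404, Springer, 1989, 108--126.
\bibitem{MWZ} P.~Magyar, J.~Weyman, A.~Zelevinsky, \emph{Multiple flag varieties of finite type}, Adv. Math. 141 (1999), 97--118.
\bibitem{Ri} C.~M.~Ringel, \emph{Bricks in hereditary length categories}, Resultate Math. 6 (1983), 64--70.
\bibitem{Sk} A.~Skowro\'nski, \emph{Simply connected algebras and Hochschild cohomologies}, CMS Conf. Proc. 14 (1993), 431--447.
\bibitem{St} J.~R.~Stallings, \emph{Topology of finite graphs}, Invent. Math. 71 (1983), 551--565.
\bibitem{Wa} Q.~Wang, \emph{On $\tau$-tilting finite simply connected algebras}, arXiv:1910.01937.
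\end{thebibliography}
\end{document}
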